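\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\title{A complete system of Morse inequalities for multi-persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

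\begin{document}
\maketitle

\begin{abstract}
We determine all the relations between the homological Morse numbers of an $n$-parameter filtration and the Betti tables of its persistent homology on a finite set of grades. They form an explicit system of two-sided strong Morse inequalities, and every solution of the system is realized by a filtered simplicial complex. This strengthens the inequalities of Guidolin and Landi, gives the optimal lower bound for every value of the Betti tables at a grade, and removes the assumption of one-criticality by means of a correction term. We also show that, for one-critical filtrations with prescribed persistence modules, the system remains complete if and only if $n\le 2$. For $n\ge3$, the possible values of a Morse number can form an arbitrary nonempty finite subset of $\N$.
\end{abstract}

\section{Introduction}

Multi-parameter persistence \cite{CZ} studies a cell complex $X$ through a filtration $\{X^u\}_{u\in\Z^n}$. Its homology in degree $q$ is a graded module $V_q$ over a polynomial ring in $n$ variables, and the Betti tables $\xi_p^q\colon\Z^n\to\N$ record the generators, relations and higher syzygies of $V_q$. On the geometric side, the change occurring at grade $u$ is measured by the \emph{homological Morse numbers} $\mu_q(u)=\dim H_q(X^u,\cup_jX^{u-e_j})$, which bound from below the numbers of critical cells of any compatible discrete gradient \cite{LS}.

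With one parameter we have $\mu_q=\xi_0^q+\xi_1^{q-1}$. With more parameters, Knudson \cite{Kn} observed that the Betti tables can be non-zero where no critical cell enters. Landi and Scaramuccia \cite{LS} estimated the discrepancy for $n=2$, and Guidolin and Landi \cite{GL} did so for all $n$. For \emph{one-critical} filtrations, where each cell has a single entrance grade, they proved a family of strong Morse inequalities and the bounds
\begin{equation}\label{eq:GL}
\xi_0^q(u)+\xi_1^{q-1}(u)-\sum_{p\ge2}\xi_p^{q+1-p}(u)\ \le\ \mu_q(u)\ \le\ \tau_q(u),
\qquad\text{where }\ \tau_q(u):=\sum_{p=0}^n\xi_p^{q-p}(u).
\end{equation}
(Their lower bound has a further non-negative summand, expressed by ranks of differentials in a spectral sequence rather than by Betti tables.) Later work has located the support of the Betti tables \cite{GL2} and has used the bounds of \cite{GL} in studying the fibers of persistent homology \cite{HTT}. We know of no improvement of \eqref{eq:GL}.

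Both bounds in \eqref{eq:GL} are attained in examples, but they do not tell which Morse numbers can accompany given Betti tables. The aim of this paper is to answer that question, for filtrations that need not be one-critical. We use two more quantities. The first is read off the Betti tables:
\begin{equation}\label{eq:nu}
\nu_q(u):=\min_{1\le t\le n}\nu_{q,t}(u),\qquad
\nu_{q,t}(u):=\sum_{p\le t-2}\xi_p^{q-p}(u)+\sum_{p\ge t+1}\xi_p^{q+1-p}(u).
\end{equation}
The second, $\gamma_q(u)$, counts the syzygies among the entrance grades of the individual cells (see \eqref{eq:gamma}). It vanishes identically exactly for one-critical filtrations. Our inequalities are given in Theorem \ref{thm:strong}:

\medskip\noindent{\bf Theorem.} For every $n$-filtration, every grade $u$ and every $q\ge0$,
\[
-\gamma_q(u)\ \le\ \sum_{i=0}^q(-1)^{q-i}\bigl(\tau_i(u)-\mu_i(u)-\gamma_i(u)\bigr)\ \le\ \nu_q(u).
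\]

\medskip
The main result, Theorem \ref{thm:complete}, says that there are no other relations, either at one grade or among finitely many grades:

\medskip\noindent{\bf Theorem.} Let $\xi_p^q,\mu_q,\gamma_q\colon\Z_{>0}^n\to\N$ be functions with finitely many non-zero values in all, with $\gamma_0=0$, and with $\gamma=0$ if $n=1$. If they satisfy the inequalities above at each grade, then they are the restrictions to $\Z_{>0}^n$ of the invariants of an $n$-filtration of a finite simplicial complex. If $\gamma=0$, the filtration can be chosen one-critical.

\medskip
In particular we obtain the best possible weak inequalities (Corollaries \ref{coro:weak} and \ref{coro:optimal}):

\medskip\noindent{\bf Corollary.} Fix the numbers $\xi_p^k(u)$ at a grade $u\in\Z_{>0}^n$. The values taken by $\mu_q(u)$ on one-critical filtrations are exactly the non-negative integers between $\tau_q(u)-\nu_q(u)-\nu_{q-1}(u)$ and $\tau_q(u)$.

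\medskip
The lower bound in \eqref{eq:GL} results from choosing $t=1$ in both minima. The other choices matter already for $n=2$, where our bound reads
\begin{equation}\label{eq:n2}
\mu_q\ \ge\ (\xi_0^q-\xi_2^{q-1})^++\xi_1^{q-1}+(\xi_2^{q-2}-\xi_0^{q-1})^+,
\end{equation}
with $a^+=\max(a,0)$. Thus higher syzygies can force critical cells, which the lower bound in \eqref{eq:GL} never detects. The correction $\gamma$ is also indispensable: without it, for $n\ge2$, the only relations valid for all filtrations are $\mu_0=\tau_0$ and $\mu_1\le\tau_1$ (Corollary \ref{coro:nogamma}).

The main theorem prescribes nothing on the coordinate hyperplanes. It is natural to ask for more, namely that the entire Betti tables, or even the modules $V_q$, be given in advance. Theorems \ref{thm:two} and \ref{thm:three} show exactly when the inequalities still suffice:

\medskip\noindent{\bf Theorem.} Consider one-critical filtrations of cell complexes. For $n\le2$ and any given modules $V_q$, every function $\mu$ satisfying the inequalities is realized. For $n\ge3$, every nonempty finite subset of $\N$ is the set of values of $\mu_2(u)$ over the filtrations with suitably prescribed Betti tables.

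\medskip
In this last theorem cell complexes are abstract, as in \cite{GL}; we do not claim simplicial realizations there.

The inequalities come from the two standard hyperhomology spectral sequences of the Koszul complex. One of them is an augmented form of the Mayer--Vietoris spectral sequence of \cite{GL}. The underlying principle, that the Betti numbers of a complex arise from those of its homology by cancellations, is known: see Brown and Erman \cite{BE}, and Banks and VandeBogert \cite{BV} for numerical obstructions to cancellation. Replacing a cell with several entrance grades by a resolution of a monomial ideal is also an established idea \cite{CSV,BDKRS}. Our contribution is the exact description of the cancellations, and their realization.

\bigskip\noindent{\em Organization of the article.}
Section \ref{sec:prelim} fixes the notation. Section \ref{sec:ss} sets up the spectral sequences, from which the inequalities are derived in Section \ref{sec:ineq}. Their completeness is proved in Section \ref{sec:complete}. Section \ref{sec:modules} treats prescribed persistence modules.

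\section{Preliminaries}\label{sec:prelim}

\subsection{Cell complexes and multi-filtrations}

Fix a field $\F$ and $n\ge1$. We write $[n]=\{1,\dots,n\}$, $e_\sigma=\sum_{j\in\sigma}e_j$ for $\sigma\subseteq[n]$, and $\preceq$ for the coordinate-wise order on $\Z^n$. Modules are finitely generated $\Z^n$-graded modules over $S=\F[x_1,\dots,x_n]$, their homomorphisms preserve grades, and $M^u$ is the part of $M$ of grade $u$.

A \emph{cell complex} $X$ is a finite-dimensional, non-negatively graded chain complex $C_*(X)$ over $\F$ with a distinguished homogeneous basis, whose elements are the \emph{cells}. A \emph{subcomplex} is a set of cells spanning a chain subcomplex. Finite simplicial complexes are examples. An \emph{$n$-filtration} is an increasing family of subcomplexes $\{X^u\}_{u\in\Z^n}$, empty unless $u\in\N^n$, with union $X$. The minimal grades $u$ with $c\in X^u$ are the \emph{entrance grades} of the cell $c$. The corresponding monomials $x^u$ generate an ideal $I_c\subseteq S$.

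The modules $C_q=\bigoplus_uC_q(X^u)\cong\bigoplus_{\dim c=q}I_c$ form a chain complex $C$, with homology $V_q=\bigoplus_uH_q(X^u)$. The filtration is \emph{one-critical} if every $I_c$ is principal, in which case $C$ is a complex of free modules. Conversely, every bounded, non-negatively graded complex of free modules with bases in grades of $\N^n$ comes from a one-critical filtration: let $X^u$ consist of the basis elements of grade $\preceq u$, and set $x_1=\dots=x_n=1$ in the differential.

\subsection{The Koszul complex and Betti tables}

The \emph{Koszul complex} of a module $M$ at $u$ has terms $\K_p(M)(u)=\bigoplus_{|\sigma|=p}M^{u-e_\sigma}$, and its differential is an alternating sum of multiplications by the variables. Its $p$th homology is $\Tor_p^S(M,\F)^u$. The dimension $\xi_p(M)(u)$ of this space is also the number of basis elements of grade $u$ in the $p$th term of a minimal free resolution of $M$ \cite[Ch.~1]{MS}. In particular, the Betti tables determine the Hilbert function $u\mapsto\dim M^u$. We put $\xi_p^q=\xi_p(V_q)$.

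The Koszul complex is the mapping cone of multiplication by $x_j$ between Koszul complexes in the other variables. Hence:
\begin{equation}\label{eq:cone}
\text{if $x_j\colon M^{u-e_\sigma-e_j}\to M^{u-e_\sigma}$ is bijective for all $\sigma\not\ni j$, then $\xi_p(M)(u)=0$ for all $p$.}
\end{equation}

\subsection{Homological Morse numbers and virtual cells}

Since $(C\otimes_S\F)^u=C_*(X^u,\cup_jX^{u-e_j})$, we have $\mu_q(u)=\dim H_q(C\otimes_S\F)^u$. We define
\begin{equation}\label{eq:gamma}
\gamma_k(u):=\sum_{p\ge1}\ \sum_{\dim c=k-p}\xi_p(I_c)(u).
\end{equation}
One may think of a $p$th syzygy of $I_c$ as a virtual cell of dimension $\dim c+p$. This number depends only on the dimensions and entrance grades of the cells. Clearly $\gamma_0=0$. A non-zero ideal is free exactly when it is principal, so $\gamma$ vanishes identically exactly for one-critical filtrations, and in particular when $n=1$. Quantities with indices out of range are zero.

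\section{The spectral sequences of a multi-filtration}\label{sec:ss}

Fix a filtration and a grade $u$, which we omit from the notation. Consider the bounded double complex
\[
D_{p,q}=\K_p(C_q)(u)=\bigoplus_{|\sigma|=p}C_q(X^{u-e_\sigma}),
\]
and let $h_k$ be the dimension of the $k$th homology of its total complex. Both spectral sequences of $D$ converge to this homology \cite[\S5.6]{We}. We compare $h_k$ with the Betti tables through one of them, and with the Morse numbers through the other. For either one, and for any page $s$,
\begin{equation}\label{eq:count}
\dim E^s_{p,q}=\dim E^\infty_{p,q}+\sum_{r\ge s}\bigl(\rk(d^r\text{ leaving }(p,q))+\rk(d^r\text{ reaching }(p,q))\bigr).
\end{equation}

\begin{prop}\label{prop:first}
There are integers $\rho_k$, with $\rho_{-1}=0$, such that $0\le\rho_k\le\nu_k$ and $\tau_k=h_k+\rho_k+\rho_{k-1}$ for all $k\ge0$.
\end{prop}

\begin{proof}
Take homology in the direction $q$ first. Then $E^1_{p,q}=\K_p(V_q)(u)$, so $\dim E^2_{p,q}=\xi_p^q$, and $d^r$ maps $E^r_{p,q}$ to $E^r_{p-r,q+r-1}$. Let $\rho_k$ be the sum of the ranks of all $d^r$, $r\ge2$, going from total degree $k+1$ to total degree $k$. Summing \eqref{eq:count} over $p+q=k$ gives the stated equality.

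Let $t\in[n]$. A differential $d^r$ with $r\ge2$ either leaves a position with $p\ge t+1$ or reaches a position with $p\le t-2$. By \eqref{eq:count}, those of the first kind contribute at most $\sum_{p\ge t+1}\xi_p^{k+1-p}$ to $\rho_k$, and those of the second kind at most $\sum_{p\le t-2}\xi_p^{k-p}$. Thus $\rho_k\le\nu_{k,t}$.
\end{proof}

\begin{prop}\label{prop:second}
There are integers $\zeta_k$, with $\zeta_{-1}=0$, such that $0\le\zeta_k\le\gamma_k$ and $\mu_k+\gamma_k=h_k+\zeta_k+\zeta_{k-1}$ for all $k\ge0$.
\end{prop}

\begin{proof}
Take homology in the direction $p$ first. Then $E^1_{p,q}=\Tor_p^S(C_q,\F)^u$, and $d^r$ maps $E^r_{p,q}$ to $E^r_{p+r-1,q-r}$. The line $p=0$ of the $1$-page is the complex $(C\otimes_S\F)^u$, so $\dim E^2_{0,k}=\mu_k$. The terms of the $1$-page with $p\ge1$ and $p+q=k$ have total dimension $\gamma_k$.

Let $\zeta_k$ be the sum of the ranks of all $d^r$, $r\ge1$, from total degree $k+1$ to total degree $k$, except for $d^1$ on the line $p=0$. The equality follows from \eqref{eq:count}, used with $s=2$ for $p=0$ and with $s=1$ for $p\ge1$. Every differential counted in $\zeta_k$ reaches a position with $p\ge1$, so $\zeta_k\le\gamma_k$.
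\end{proof}

\section{Morse inequalities for arbitrary multi-filtrations}\label{sec:ineq}

Set $\delta_q:=\sum_{i=0}^q(-1)^{q-i}(\tau_i-\mu_i-\gamma_i)$, so that
\begin{equation}\label{eq:delta}
\delta_q+\delta_{q-1}=\tau_q-\mu_q-\gamma_q .
\end{equation}

\begin{thm}\label{thm:strong}
For every $n$-filtration, every $u\in\Z^n$ and every $q\ge0$, we have
\begin{equation}\label{eq:main}
-\gamma_q(u)\le\delta_q(u)\le\nu_q(u).
\end{equation}
\end{thm}

\begin{proof}
By Propositions \ref{prop:first} and \ref{prop:second}, the sum defining $\delta_q$ telescopes to $\rho_q-\zeta_q$.
\end{proof}

For large $q$ both bounds vanish. This gives $\sum_k(-1)^k(\mu_k+\gamma_k)=\sum_k(-1)^k\tau_k$, which extends the Euler characteristic formula of \cite{GL} to all filtrations.

\begin{coro}\label{coro:weak}
At every grade, $\tau_q-\nu_q-\nu_{q-1}-\gamma_q\le\mu_q\le\tau_q+\gamma_{q-1}$. In particular, for a one-critical filtration and $0\le a\le b\le n$ with $a<n$ and $b>0$,
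\[
\mu_q\ \ge\ \sum_{p=a}^b\xi_p^{q-p}-\sum_{p\le b-2}\xi_p^{q-1-p}-\sum_{p\ge a+2}\xi_p^{q+1-p}.
\]
\end{coro}

\begin{proof}
Apply \eqref{eq:main} to both terms on the left of \eqref{eq:delta}. The right-hand side of the last inequality is $\tau_q-\nu_{q,a+1}-\nu_{q-1,b}$.
\end{proof}

\begin{rmk}
The case $(a,b)=(0,1)$ is the lower bound in \eqref{eq:GL}. The strong inequalities of \cite{GL} state that $\sum_{i\le q}(-1)^{q-i}\mu_i\ge\sum_{i\le q}(-1)^{q-i}(\xi_0^i+\xi_0^{i+1}-\tau_{i+1})$. As $\tau_0=\xi_0^0$, this is the same as $\delta_q\le\nu_{q,1}+\xi_1^q$. So Theorem \ref{thm:strong} removes the term $\xi_1^q$, adds the inequalities with $t\ge2$, and bounds $\delta_q$ from the other side.
\end{rmk}

\section{Completeness of the inequalities}\label{sec:complete}

A \emph{datum} is a finitely supported family of non-negative integers $(\xi_p^q,\mu_k,\gamma_k)$, with $0\le p\le n$ and $q,k\ge0$. It is \emph{admissible} if it satisfies \eqref{eq:main} for all $q$, if $\gamma_0=0$, and if $\gamma=0$ in case $n=1$. By Theorem \ref{thm:strong}, a filtration has an admissible datum at each grade. We now prove the converse.

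\begin{thm}\label{thm:complete}
Assign an admissible datum to each grade of $\Z_{>0}^n$, all but finitely many of them zero. There is an $n$-filtration of a finite simplicial complex having the assigned datum at every grade of $\Z_{>0}^n$. If all the assigned $\gamma_k$ vanish, it can be chosen one-critical.
\end{thm}

Data add under disjoint union of filtrations. We therefore split admissible data into elementary pieces, and build a model for each piece that does not affect the other grades of $\Z^n_{>0}$.

\subsection{Elementary data}

Let $[p,q]$, $\bm_k$ and $\bg_k$ be the data whose only non-zero entry is $\xi_p^q=1$, $\mu_k=1$ and $\gamma_k=1$, respectively. We call \emph{elementary} the following data:
\begin{enumerate}[label=(E\arabic*),itemsep=0pt]
\item $[p,q]+[p-r,q+r-1]$, with $2\le r\le p$;
\item $[p,q]+\bm_{p+q}$;
\item $[p,q]+\bg_{p+q}$, with $p+q\ge1$ and $n\ge2$;
\item $\bg_k+\bm_{k+1}$, with $k\ge1$ and $n\ge2$;
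\item $\bg_k+\bg_{k+1}$, with $k\ge1$ and $n\ge2$.
\end{enumerate}

\begin{prop}\label{prop:decomp}
Every admissible datum is a sum of elementary data.
\end{prop}

\begin{proof}
Put $\rho_k=\delta_k^+$ and $\zeta_k=(-\delta_k)^+$. Then $\rho_k\le\nu_k$ and $\zeta_k\le\gamma_k$, and by \eqref{eq:delta} we may define
\[
h_k:=\tau_k-\rho_k-\rho_{k-1}=\mu_k+\gamma_k-\zeta_k-\zeta_{k-1}.
\]
We have $h_k\ge0$. If $\rho_k$ and $\rho_{k-1}$ are both positive, this is because $\zeta_k=\zeta_{k-1}=0$. Otherwise it follows from $\rho_k\le\nu_{k,n}\le\tau_k$ and $\rho_{k-1}\le\nu_{k-1,1}\le\tau_k$.

Let $\Lambda_k$ be the non-decreasing list of length $\tau_k$ in which each $p$ occurs $\xi_p^{k-p}$ times. Its entries stand for the summands $[p,k-p]$ of the datum. Pair the first $\rho_k$ entries of $\Lambda_k$, in order, with the last $\rho_k$ entries of $\Lambda_{k+1}$. Since $h_k\ge0$ for all $k$, no entry is used twice, and $h_k$ entries of $\Lambda_k$ remain.

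Let $a\in\Lambda_k$ and $b\in\Lambda_{k+1}$ form the $j$th pair. We claim that $b\ge a+2$. If not, $t=\max(b,1)$ lies in $[n]$ and satisfies $b\le t\le a+1$. The entries of $\Lambda_k$ that are at most $t-2$ are smaller than $a$, so there are at most $j-1$ of them. The entries of $\Lambda_{k+1}$ that are at least $t+1$ are larger than $b$, so there are at most $\rho_k-j$ of them. Hence $\nu_{k,t}\le\rho_k-1$, a contradiction. Each pair is therefore of type (E1).

Next consider the $\mu_k+\gamma_k$ summands $\bm_k$ and $\bg_k$. Reserve $\zeta_k$ of the $\bg_k$ to be paired with degree $k+1$, and any $\zeta_{k-1}$ of the other summands to be paired with degree $k-1$. The resulting pairs are of types (E4) and (E5). There remain $h_k$ summands in degree $k$. Pairing them with the remaining entries of $\Lambda_k$ gives data of types (E2) and (E3). The restrictions on $k$ and $n$ hold by admissibility.
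\end{proof}

\subsection{Simplicial models}

A \emph{cube} is an increasing family $\{Y_\sigma\}_{\sigma\subseteq[n]}$ of finite simplicial complexes with $Y_\emptyset\ne\emptyset$. Given $u\in\Z_{>0}^n$, it defines the filtration
\[
X^v=Y_{\{j\,:\,v_j\ge u_j\}}\qquad(v\in\N^n).
\]
Let $v\in\Z_{>0}^n$ differ from $u$, say $v_j\ne u_j$. Then $X^{w-e_j}=X^w$ whenever $w_j=v_j$. So $\mu(v)=0$, and by \eqref{eq:cone} the whole datum at $v$ is zero. At $u$ we have $X^{u-e_\sigma}=Y_{[n]\setminus\sigma}$, so the datum at $u$ depends only on the cube. We call it the datum of the cube.

Three observations will suffice to compute it. A simplex \emph{enters at} $\alpha$ if it lies in $Y_\sigma$ exactly when $\sigma\supseteq\alpha$. For $P\subseteq[n]$ with $|P|\ge2$, a simplex is \emph{$P$-shared} if it lies in $Y_\sigma$ exactly when $\sigma\supsetneq[n]\setminus P$.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
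\item A vertex of $Y_\emptyset$ splits a constant summand off $H_0$, so by \eqref{eq:cone} we may use reduced homology. If $\widetilde H_q(Y_\sigma)$ is $\F$ for $\sigma=\alpha$ and zero for all other $\sigma$, the Koszul complex has a single term, and degree $q$ contributes $[n-|\alpha|,q]$.
\item A simplex entering at some $\alpha$ has a single entrance grade and does not contribute to $\gamma$. For a $P$-shared simplex $c$, the complex $\K_*(I_c)(u)$ has one basis element for each proper subset of $P$. It is the augmented chain complex of the boundary of the simplex on $P$, shifted up by one. Its homology is $\F$ in degree $|P|-1$, so $c$ contributes $\bg_{\dim c+|P|-1}$.
\item The relative complex defining $\mu$ is spanned by the simplices entering at $[n]$.
\end{enumerate}

\begin{prop}\label{prop:models}
Every elementary datum is the datum of a cube. For types \emph{(E1)} and \emph{(E2)}, the cube can be chosen to give one-critical filtrations.
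\end{prop}

\begin{proof}
Let $\Sigma=\partial\Delta^{q+1}$, let $o$ be one of its vertices, and put $P=\{1,\dots,p\}$ and $\alpha=[n]\setminus P$.

\emph{Types (E1) and (E2).} For a simplicial complex $K$ on $P$, let $K|_\sigma$ consist of the faces of $K$ contained in $\sigma$. Let $Y_\sigma$ be the join $\Sigma*K|_\sigma$ if $\sigma\supseteq\alpha$, and let $Y_\sigma=\{o\}$ otherwise. The vertex $o$ enters at $\emptyset$, and any other simplex $c$ enters at $\alpha\cup(c\cap P)$. Thus the filtration is one-critical.

For (E2), let $K$ consist of all subsets of $P$. Then $Y_\alpha=\Sigma$ and every other $Y_\sigma$ is a cone, so $\xi=[p,q]$. Since $\nu_k\le\min(\tau_k,\tau_{k+1})=0$ for all $k$, Theorem \ref{thm:strong} gives $\mu=\bm_{p+q}$.

For (E1), let $K$ consist of the subsets of $P$ not containing $R=\{1,\dots,r\}$. If $\sigma\cap P$ is nonempty and different from $R$, then $K|_\sigma$ is a cone. Also $K|_R$ is an $(r-2)$-sphere. Hence $Y_\alpha$ is a $q$-sphere, $Y_{\alpha\cup R}$ is a $(q+r-1)$-sphere, and all other $Y_\sigma$ are cones. By (a), $\xi=[p,q]+[p-r,q+r-1]$. Since $P\notin K$, no simplex enters at $[n]$, and $\mu=0$.

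\emph{Type (E3).} In each of the following three cases no simplex enters at $[n]$, so $\mu=0$.

If $p\ge2$, filter $\Delta^{q+1}$ as follows: $o$ enters at $\emptyset$, the rest of $\Sigma$ enters at $\alpha$, and the top simplex is $P$-shared. Only $Y_\alpha=\Sigma$ has reduced homology, and (a) and (b) give $[p,q]+\bg_{p+q}$.

If $p=1$, let one facet $c$ of $\Sigma$ be $\{1,2\}$-shared, and let the rest of $\Sigma$, which is a cone, enter at $\emptyset$. The only reduced homology is in degree $q$, and its Koszul complex is isomorphic to that of $I_c$. By (b) the datum is $[1,q]+\bg_{q+1}$.

If $p=0$, then $q\ge1$. Choose a $(q-1)$-simplex $c$ of $\Sigma$, and let $c_1,c_2$ be the two facets containing it. Let $c$ be $\{1,2\}$-shared, let $c_j$ enter at $[n]\setminus\{j\}$, and let the rest of $\Sigma$ enter at $\emptyset$. Then $Y_\emptyset$ is a cone, with apex any vertex outside $c$. For $\sigma\ne[n]$, either $Y_\sigma=Y_\emptyset$, or $Y_\sigma$ collapses to $Y_\emptyset$ by removing a pair $(c,c_j)$. So only $Y_{[n]}=\Sigma$ has reduced homology, and the datum is $[0,q]+\bg_q$.

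\emph{Type (E4).} In the last construction take $q=k$ and add the top simplex of $\Delta^{k+1}$, entering at $[n]$. Now every $Y_\sigma$ is contractible, and the datum is $\bg_k+\bm_{k+1}$.

\emph{Type (E5).} In $\Delta^k$, let the top simplex and one of its facets be $\{1,2\}$-shared, and let the rest enter at $\emptyset$. Every $Y_\sigma$ is a cone, and the datum is $\bg_k+\bg_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Decompose the datum at each grade $u$ by Proposition \ref{prop:decomp}. For each summand, take the filtration defined by $u$ and the cube of Proposition \ref{prop:models}. The disjoint union of these filtrations has the assigned data. If $\gamma=0$, only types (E1) and (E2) occur.
\end{proof}

\subsection{Optimality of the bounds}

Throughout this subsection $u\in\Z^n_{>0}$ is fixed.

\begin{coro}\label{coro:optimal}
Let $(\xi_p^k)$ be any finitely supported family of non-negative integers, and let $q\ge0$. An integer $m\ge0$ equals $\mu_q(u)$ for some one-critical filtration with $\xi_p^k(u)=\xi_p^k$ for all $p,k$ if and only if $\tau_q-\nu_q-\nu_{q-1}\le m\le\tau_q$.
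\end{coro}

\begin{proof}
Necessity is Corollary \ref{coro:weak}. Conversely, write $\tau_q-m=\delta_q+\delta_{q-1}$ with $0\le\delta_q\le\nu_q$ and $0\le\delta_{q-1}\le\nu_{q-1}$. Set all other $\delta_k$ and all $\gamma_k$ to zero, and define $\mu$ by \eqref{eq:delta}. Its entries are non-negative because $\nu_k\le\min(\tau_k,\tau_{k+1})$. The datum is admissible, and Theorem \ref{thm:complete} applies.
\end{proof}

\begin{coro}\label{coro:nogamma}
Let $n\ge2$. Finitely supported families $(\xi_p^q)$ and $(\mu_k)$ of non-negative integers occur at $u$ in some $n$-filtration if and only if $\mu_0=\tau_0$ and $\mu_1\le\tau_1$.
\end{coro}

\begin{proof}
Since $\gamma_0=\nu_0=0$, inequality \eqref{eq:main} gives $\delta_0=0$, that is, $\mu_0=\tau_0$. Then $-\gamma_1\le\delta_1$ reads $\mu_1\le\tau_1$. Conversely, use (E2) to account for $\mu_0$ and $\mu_1$, (E3) for the remaining entries of $\xi$, and (E4) for the $\mu_k$ with $k\ge2$.
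\end{proof}

\begin{rmk}
None of the inequalities $\delta_q\le\nu_{q,t}$ with $1\le t\le\min(n,q+1)$ can be dropped: the datum $[t,q+1-t]+[t-1,q+1-t]$ violates this one and no other. Those with $t>q+1$ are redundant, since then $\nu_{q,t}=\tau_q\ge\nu_{q,q+1}$.
\end{rmk}

\section{Filtrations with prescribed persistence modules}\label{sec:modules}

We now fix the modules $V_q$ and ask whether \eqref{eq:main} still describes all possible Morse numbers. In this section filtrations are one-critical filtrations of cell complexes, so $\gamma=0$.

\subsection{At most two parameters}

\begin{thm}\label{thm:two}
Let $n\le2$, and let $V_0,V_1,\dots$ be modules supported in $\N^n$, almost all zero. Functions $\mu_q\colon\Z^n\to\N$ are the homological Morse numbers of a one-critical filtration with persistence modules isomorphic to the $V_q$ if and only if $0\le\delta_q(u)\le\nu_q(u)$ for all $q$ and $u$.
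\end{thm}

\begin{proof}
Only sufficiency needs proof. Here $\nu_q=\min(\xi_0^q,\xi_2^{q-1})$. Let $0\to F_2^q\to F_1^q\to F_0^q$ be a minimal free resolution of $V_q$, with differential $d$. Define $\phi\colon F_2^{q-1}\to F_0^q$ by sending, for each $u$, exactly $\delta_q(u)$ basis elements of grade $u$ to distinct basis elements of grade $u$, and the others to zero. Set
\[
C_q=F_0^q\oplus F_1^{q-1}\oplus F_2^{q-2},\qquad\partial(a,b,c)=(db+\phi c,\ dc,\ 0).
\]
Then $\partial^2=0$. If $(a,b,c)\in C_q$ is a cycle, then $dc=0$, so $c=0$. It follows that $db=0$, so $b=dc'$ for some $c'$, and the cycle is homologous to $(a-\phi c',0,0)$. Moreover, $(a,0,0)=\partial(a',b',c')$ forces $c'=0$, so $(a,0,0)$ is a boundary exactly when $a\in dF_1^q$. Hence $H_q(C)\cong V_q$.

By minimality $d\otimes\F=0$, so the differential of $(C\otimes\F)^u$ from degree $q+1$ to degree $q$ has rank $\delta_q(u)$. Its $q$th homology has dimension $\tau_q(u)-\delta_q(u)-\delta_{q-1}(u)=\mu_q(u)$.
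\end{proof}

Taking $\delta_q=\nu_q$, we see that all bifiltrations have a companion, with the same persistence modules, attaining \eqref{eq:n2} at all grades and in all degrees at once.

\subsection{Three or more parameters}

If Theorem \ref{thm:two} held for some $n\ge3$, then the values of $\mu_q(u)$ for given modules would form an interval, as in Corollary \ref{coro:optimal}. This is as false as it can be.

\begin{thm}\label{thm:three}
Let $n\ge3$, and let $Z\subset\N$ be finite and nonempty. There are a one-critical filtration $\mathcal X$ and a grade $u$ such that $Z$ is the set of values of $\mu_2(u)$ over all one-critical filtrations having the same Betti tables as $\mathcal X$ at every grade. The same holds over all one-critical filtrations with persistence modules isomorphic to those of $\mathcal X$.
\end{thm}

We first translate the problem into linear algebra, using the standard description of a complex with two homology modules by a class in $\Ext^2$.

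\begin{lem}\label{lem:ext}
Let $V,W$ be modules supported in $\N^n$, with $W^{u-e_\sigma}=0$ for all $\sigma\ne\emptyset$. Let $(F,d)$ be a minimal free resolution of $V$, and let $A$ be the $\F$-span of the basis elements of $F_2$ of grade $u$. The values of $\mu_2(u)$ on one-critical filtrations with $V_0\cong V$, $V_1\cong W$ and $V_q=0$ for $q\ge2$ are exactly the numbers
\[
\dim\ker(\phi|_A\colon A\to W^u),\qquad\text{where }\phi\colon F_2\to W\text{ satisfies }\phi d_3=0.
\]
\end{lem}

\begin{proof}
Let $G$ be a minimal free resolution of $W$, and let $G[s]$ denote its shift up by $s$ homological degrees. A chain map $\Phi\colon F\to G[2]$ induces a map $\phi\colon F_2\to G_0\to W$ with $\phi d_3=0$. Every such $\phi$ arises in this way, by the comparison theorem \cite[2.2.6]{We}. Let $C(\Phi)$ be the mapping cone of $\Phi$ shifted down by one, so that $C(\Phi)_k=F_k\oplus G_{k-1}$. Its homology is $V$ in degree $0$, $W$ in degree $1$, and zero elsewhere.

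By the hypothesis on $W$, we have $(G_0\otimes\F)^u=W^u$ and $(G_i\otimes\F)^u=0$ for $i\ge1$. By minimality, the only non-zero component of the differential of $(C(\Phi)\otimes\F)^u$ is then $\pm\phi|_A$. So $\mu_2(u)=\dim\ker\phi|_A$ for the filtration given by $C(\Phi)$.

Conversely, let $C$ come from a filtration as in the statement. The sequence $\cdots\to C_2\to\ker\partial_1\to W\to0$ is exact, so the comparison theorem gives a chain map $G[1]\to C$ inducing an isomorphism on $H_1$. Its cone $Q$ is a free resolution of $V$, hence homotopy equivalent to $F$. The triangle $G[1]\to C\to Q\to G[2]$ shows that $C$ is homotopy equivalent to some $C(\Phi)$. This equivalence is preserved by $-\otimes\F$.
\end{proof}

Let $m=\max Z$. If $m=0$, the empty filtration proves Theorem \ref{thm:three}, so assume $m\ge1$. In $\Z^3\subseteq\Z^n$ consider the grades
\[
u=(0,0,1),\qquad v_i=(i,m+2-i,0)\ \ (1\le i\le m+1),\qquad w_i=(i+1,m+2-i,1)\ \ (1\le i\le m).
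\]
The grades $u,v_1,\dots,v_{m+1}$ are pairwise incomparable, and so are the $w_i$. Among $u$ and the $v_j$, those below $w_i$ are $u$, $v_i$ and $v_{i+1}$. We write a homogeneous element of a free module as an $\F$-linear combination of basis elements, omitting the monomials, which are determined by the grades. A grade outside $\N^n$ is called \emph{negative}; we allow these until the final step.

The next two lemmas produce modules whose relevant structure is forced by their Betti tables.

\begin{lem}\label{lem:V}
There is a module $V$ such that every module $V'$ with the same Betti tables has a minimal free resolution $F$ of the following form. The module $F_3$ has a basis $f_1,\dots,f_m$ in grades $w_1,\dots,w_m$. The module $F_2$ has a basis consisting of $a_1,\dots,a_m$ in grade $u$, of $b_1,\dots,b_{m+1}$ in grades $v_1,\dots,v_{m+1}$, and of elements in negative grades. Modulo the latter,
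\[
d_3f_i=a_i+\lambda_ib_i+\lambda_i'b_{i+1},\qquad\text{with }\lambda_i,\lambda_i'\in\F\setminus\{0\}.
\]
\end{lem}

\begin{proof}
Let $M$ have generators $r_1,\dots,r_m$ in grades $-w_1,\dots,-w_m$, and put $r_0=r_{m+1}=0$. Impose the relations
\[
r_i\ \text{ in grade }-u,\qquad r_{i-1}+r_i\ \text{ in grade }-v_i,\qquad x_j^{m+2}r_i\quad(j=1,2,3),
\]
where $1\le i\le m+1$ in the second family and $1\le i\le m$ in the others. The grade of each relation of the third family has a positive coordinate. Hence the first two families are part of a minimal set of relations. Put $y'=(1,2,0)$ and $y''=(2,1,0)$. Both lie below every $w_i$. Among $u$ and the $v_i$, those above $y'$ are $v_1,\dots,v_m$, and those above $y''$ are $v_2,\dots,v_{m+1}$. It follows that
\begin{equation}\label{eq:Mvanish}
M^{-u}=M^{-y'}=M^{-y''}=0.
\end{equation}

A module annihilated by powers of $x_1,x_2,x_3$ has $\Ext^i(-,S)=0$ for $i<3$ \cite[Prop.~18.4]{Ei}. This applies to $M$. As $M$ is presented using three variables, its minimal free resolution has length $3$. The dual complex is therefore a minimal free resolution of $V:=\Ext^3(M,S)$, and its terms in degrees $2$ and $3$ have bases in the stated grades.

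Let $V'$ have the same Betti tables as $V$, and let $F$ be its minimal free resolution. The module $V$ is annihilated by powers of $x_1,x_2,x_3$, so its support is bounded in the first three coordinates. Since $V'$ has the same Hilbert function, it too is annihilated by such powers. Thus the dual of $F$ resolves $M':=\coker d_3^*$. So $M'$ has the same Hilbert function as $M$, and satisfies \eqref{eq:Mvanish}.

For reasons of grade, $d_3f_i=a_i+\lambda_ib_i+\lambda_i'b_{i+1}$ modulo basis elements of negative grade, where $a_i$ is in the span $A$ of the basis elements of grade $u$. For $y\in\{u,y',y''\}$, the vanishing of $M'^{-y}$ says that the rows of the matrix of $d_3$ with grade $\succeq y$ have rank $m$. For $y=u$, this means that the $a_i$ form a basis of $A$. For $y=y'$ and $y=y''$, these rows form triangular matrices with determinants $\prod\lambda_i$ and $\prod\lambda_i'$.
\end{proof}

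Choose vector spaces $L_1,\dots,L_{m+1}$ with $\dim L_i=\#\{s\in Z:s\le m-i\}$, so that $L_{m+1}=0$. Choose a vector space $B$ with $\dim B=\sum_i\dim L_i$. Let $G$ be the free module generated by $B$ in grade $u$ and by $L_i$ in grade $v_i$. Thus $G^{w_i}=B\oplus L_i\oplus L_{i+1}$.

\begin{lem}\label{lem:W}
There is a module $W$ such that every module $W'$ with the same Betti tables is a quotient of $G$ of the following form: $W'^u=B$, $W'^{v_i}=L_i$, and the kernel of $G^{w_i}\to W'^{w_i}$ is
\begin{equation}\label{eq:R}
R_i=\{\iota_i\ell+\ell+s_i\ell:\ell\in L_i\}\qquad(1\le i\le m),
\end{equation}
for some surjections $s_i\colon L_i\to L_{i+1}$ and some isomorphism $(\iota_i)\colon\bigoplus_iL_i\to B$.
\end{lem}

\begin{proof}
Choose any such $s_i$ and $\iota_i$. Let $W$ be the quotient of $G$ by the spaces \eqref{eq:R} in the grades $w_i$, and by the whole of $G^z$ in the three grades
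\[
z_1=(0,0,2),\qquad z_2=(1,m+2,0),\qquad z_3=(m+2,m+1,0).
\]
Here $G^{z_1}=B$, $G^{z_2}=L_1$ and $G^{z_3}=\bigoplus_iL_i$, and no $z_k$ lies below any $w_i$.

Let $W'$ have the same Betti tables. It is a quotient of $G$ by relations in grades among the $w_i$ and $z_k$. In particular $W'^u=B$ and $W'^{v_i}=L_i$. By comparing Hilbert functions, the kernel $R_i'$ in grade $w_i$ has dimension $\dim L_i$. Also, $W'$ vanishes wherever $W$ does. We use this three times.

Below $(m+2,m+1,1)$ the relation grades are $z_3$ and all the $w_i$. Since $(\iota_i)$ is onto, $W$ vanishes at this grade. So the projection $\bigoplus_iR_i'\to B$ is onto, and it is bijective by dimension.

Below $(m+1,m+1,2)$ the relation grades are $z_1$ and all the $w_i$. The projection $\bigoplus_iR_i\to\bigoplus_iL_i$ is block unitriangular, so $W$ vanishes at this grade. Hence $\bigoplus_iR_i'\to\bigoplus_iL_i$ is onto. It is block triangular with square diagonal blocks, so each $R_i'\to L_i$ is bijective. Thus $R_i'$ has the form \eqref{eq:R} for some maps $s_i'$ and $\iota_i'$, and $(\iota_i')$ is an isomorphism.

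Finally let $2\le j\le m$. Below $(j,m+2,2)$ the generator grades are $u,v_1,\dots,v_j$, and the relation grades are $z_1,z_2,w_1,\dots,w_{j-1}$. At this grade $W$ is $\coker(s_{j-1}\cdots s_1)=0$, while $W'$ surjects onto $\coker(s'_{j-1}\cdots s'_1)$. Therefore $s'_{j-1}$ is onto. So is $s_m'$, as $L_{m+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $V'$ and $W'$ be any modules with the Betti tables of the modules $V$ and $W$ of Lemmas \ref{lem:V} and \ref{lem:W}. Note that $W'$ vanishes in negative grades and at $u-e_\sigma$ for $\sigma\ne\emptyset$. A homomorphism $\phi\colon F_2\to W'$ is thus given by elements $\phi(a_i)\in B$ and $\ell_i=\phi(b_i)\in L_i$. It satisfies $\phi d_3=0$ exactly when $\phi(a_i)+\lambda_i\ell_i+\lambda_i'\ell_{i+1}\in R_i$ for all $i$, that is,
\[
\phi(a_i)=\lambda_i\,\iota_i\ell_i,\qquad\lambda_i'\,\ell_{i+1}=\lambda_i\,s_i\ell_i\qquad(1\le i\le m).
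\]
So $\phi$ is determined by $\ell_1\in L_1$, which is arbitrary. Since $(\iota_i)$ is an isomorphism, the rank of $\phi|_A$ is the number of indices $i$ with $\ell_i\ne0$.

The subspaces $N_i=\{\ell_1:\ell_i=0\}$ increase from $N_1=0$ to $N_{m+1}=L_1$, and $N_i$ has codimension $\dim L_i$. Hence a rank $j\in\{1,\dots,m\}$ occurs exactly when $\dim L_j>\dim L_{j+1}$, that is, when $m-j\in Z$. Rank $0$ also occurs, and $m\in Z$. As $\dim A=m$, the set of values of $\dim\ker\phi|_A$ is $Z$.

Now translate all grades by a common vector so that $V$ and $W$ are supported in $\N^n$. Let $\mathcal X$ be any one-critical filtration with $V_0\cong V$, $V_1\cong W$ and no other homology; it exists by Lemma \ref{lem:ext}. By the same lemma, for each pair $(V',W')$ with the Betti tables of $(V,W)$, the values of $\mu_2$ at the translate of $u$ form exactly the set $Z$. Both assertions follow.
\end{proof}

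\end{document}
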